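# Confounder Selection without Sparse Regressions: Uniformly Valid Root-$n$ Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Observational studies often record far more covariates than are responsible for confounding. Existing uniform guarantees in high dimensions require the treatment regression or the outcome regression to be sparse, or require all relevant associations to be detectable. We show that it is enough for the confounders themselves to be few. Our assumption is that some unknown set of $k$ covariates removes the confounding bias, and continues to do so when other covariates are added. With binary covariates, we select among $p$ candidates according to their estimated contribution to the bias. For fixed $k$ and $p$ polynomial in $n$, this gives a uniformly root-$n$ consistent estimator of the average treatment effect, with valid confidence intervals of matching length. In the Gaussian linear model, we show that the minimax rate is $n^{-1/2}+k\log p/n$ for $k\le p^{1/2-\epsilon}$. It is attained in polynomial time, even when neither regression can be estimated consistently. We also show that the existence of a small valid adjustment set does not by itself permit consistent estimation.

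## 1 Introduction

Investigators who estimate a treatment effect from observational data must decide which covariates to adjust for. Many recorded covariates may predict treatment, and many others may predict the outcome. Bias arises only from links between these two groups. Applied strategies reflect this, including the change-in-estimate rule (Greenland, 1989), the high-dimensional propensity score (Schneeweiss et al., 2009), and the stability criterion of Loh and Vansteelandt (2021). To our knowledge, none has a uniform guarantee when the covariates outnumber the observations.

The available theory rests on different assumptions. Double selection (Belloni et al., 2014) requires both regressions to be sparse. Debiased machine learning (Chernozhukov et al., 2018) requires the product of their estimation errors to be $o(n^{-1/2})$. Later work reduced the requirement to one sparse regression (Athey et al., 2018; Wang and Shah, 2020). In the Gaussian linear model with unknown covariance, the weakest condition of this kind is
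$$
\min(\|\alpha\|_0,\|\beta\|_0)=o(\sqrt n/\log p), \tag{1}
$$
where $\alpha$ and $\beta$ are the treatment and outcome coefficients (Javanmard and Montanari, 2018; Bellec and Zhang, 2022; Bradic et al., 2022). This condition is sharp when only these two counts are restricted (Ren et al., 2015; Cai and Guo, 2017). Work on efficiency and on general linear functionals also retains a sparse outcome model (van de Geer, 2019; Xie and Huang, 2026).

Another approach searches for a small adjustment set, or a small graph separator, by testing conditional independence (de Luna et al., 2011; Anandkumar et al., 2012). Uniform guarantees for such searches need dependences to be bounded away from zero, which is restrictive (Uhler et al., 2013). Some structure is unavoidable: without it, discrete covariates permit consistent estimation only when the number of strata is not much larger than $n$ (Zeng et al., 2024).

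This leaves open whether uniformly valid root-$n$ inference is possible when only the number of confounders is small. We answer the question affirmatively, using an idea from mediation analysis. Jones, Ertefaie and Strawderman (2021) judge a candidate mediator by its contribution to the target, which is the product of its coefficients in two regressions. They ask that these products be sparse, and select on estimates of them. Confounding bias has a similar product form. We use it both to define sparsity and to select covariates.

Section 2 defines the *confounding number* $k$. Section 3 describes the estimators, and Section 4 shows that: (1) root-$n$ inference is possible in a nonparametric model with polynomially many binary covariates; (2) in the Gaussian model, $k$ may replace the left side of (1), which can be of order $p$ when $k=1$; and (3) the resulting rates are optimal. Proofs are in the Appendix.

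## 2 Defining the Sparse-Confounding Problem

### 2.1 Model Statement

We observe $n=2N$ independent copies of $O=(Y,D,X)$, where $Y$ is the outcome, $D$ is the treatment and $X$ contains $p$ pre-treatment covariates. For $A\subseteq[p]=\{1,\dots,p\}$, let $X_A$ be the corresponding subvector. The sample is divided into two folds of size $N$, with empirical measures $\mathbb P_1$ and $\mathbb P_2$.

We write $|\cdot|$ for the Euclidean norm or the size of a set. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L_2(P)$. Population quantities involving fitted functions hold the fits fixed. We consider two models.

**Assumption 1 (Nonparametric model).** $X\in\{0,1\}^p$, $D\in\{0,1\}$ and $Y\in[0,1]$. For a known $\eta>0$, we have $\eta\le P(D=1\mid X)\le1-\eta$ and $E\{\operatorname{Var}(Y\mid D,X)\}\ge\eta$.

**Assumption 2 (Gaussian linear model).** $(Y,D,X)$ is centered Gaussian, and its covariance matrix has eigenvalues in $[1/L,L]$.

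Assumption 1 places no restriction on the dependence among covariates. Under Assumption 2 we may write
$$
Y=\theta D+X^\top\beta+\varepsilon,\qquad D=X^\top\alpha+v, \tag{2}
$$
with $X$, $v$ and $\varepsilon$ independent. Let $\Omega=\operatorname{Cov}(X)^{-1}$.

Unless stated otherwise, constants $c$ and $C$ depend only on $\eta$ or $L$. The distribution may change with $n$, and $p\to\infty$. A statement holds *uniformly* if it holds along every sequence of distributions in the class considered.

### 2.2 Causal Estimand

Let $\theta(A)$ be the treatment contrast adjusted for $X_A$. Under Assumption 1, put $e_A=P(D=1\mid X_A)$ and $m_{dA}=E(Y\mid D=d,X_A)$, and define
$$
\theta(A)=E(m_{1A}-m_{0A}).
$$
Under Assumption 2, let $\theta(A)$ be the coefficient of $D$ in the population regression of $Y$ on $(D,X_A)$. In both cases the target is $\theta=\theta([p])$. It is the causal effect when there is no unmeasured confounding given $X$.

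**Definition.** A set $S$ is *separating* if $\theta(A)=\theta$ for every $A\supseteq S$. The *confounding number* is the smallest size of a separating set.

**Proposition 1.**

(i) *Under Assumption 1, let $S,I,J$ partition $[p]$, with $X_I\perp X_J\mid X_S$. Suppose the propensity score depends only on $X_{S\cup I}$, and the outcome regressions only on $X_{S\cup J}$. Then $S$ is separating.*

(ii) *Under Assumption 2, the following are equivalent.*

- (a) *$S$ is separating.*
- (b) *There is a partition $S,I,J$ of $[p]$ with $(D,X_I)\perp(Y-\theta D,X_J)\mid X_S$.*
- (c) *$\alpha_{j_0}\Omega_{j_0j_1}\cdots\Omega_{j_{r-1}j_r}\beta_{j_r}=0$ for all $r\ge0$ and all $j_0,\dots,j_r\notin S$.*

Taking $I$ or $J$ empty shows that the support of either regression is separating. The confounding number is therefore at most the smaller of the two sparsity levels. By (c) and Menger's theorem, in the Gaussian model it equals the largest number of vertex-disjoint paths from the support of $\alpha$ to that of $\beta$ in the graph of $\Omega$.

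**Remark 1.** When $\Omega$ is diagonal, the smallest separating set is $\{j:\alpha_j\beta_j\ne0\}$. This is the analogue of the mediator set of Jones et al. (2021). Condition (c) extends their product criterion to dependent covariates.

### 2.3 Our Contribution

We seek inference for $\theta$ that is valid uniformly over all distributions with confounding number at most $k$. We assume neither faithfulness nor a minimum signal strength. A separating set therefore cannot be recovered in general. Neither regression need be estimable.

What can be estimated is the contribution of a few covariates to the bias. Under Assumption 1, for $A\subseteq B$,
$$
\theta(A)-\theta(B)=E\left[(e_B-e_A)\left\{\frac{m_{1B}-m_{1A}}{e_A}+\frac{m_{0B}-m_{0A}}{1-e_A}\right\}\right]. \tag{3}
$$
This is a special case of (11) below. Each contribution is the product of a change in the treatment regression and a change in the outcome regression. Our selection rule makes these products small, without requiring either regression to be fitted well.

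## 3 Methodology

Sections 3.1–3.3 concern the nonparametric model. They take an upper bound $k\ge1$ on the confounding number as given.

### 3.1 Nonparametric Confounding Control

Let $H=(D,\,DY,\,(1-D)Y)^\top$ and $\nu_B=E(H\mid X_B)$. Estimate $\nu_B$ by $\hat\nu_B$, the vector of first-fold means of $H$ within the strata of $X_B$. Set it to zero in empty strata.

Given $\nu\in[0,1]^3$, let $e$ be $\nu_1$ truncated to $[\eta,1-\eta]$, and let $m_1=\nu_2/e$ and $m_0=\nu_3/(1-e)$. The augmented inverse probability score (Robins et al., 1994) is
$$
\varphi(O;\nu)=m_1-m_0+\frac{D(Y-m_1)}{e}-\frac{(1-D)(Y-m_0)}{1-e}.
$$
It is bounded by $C$ and is $C$-Lipschitz in $\nu$. Put $\hat\varphi_B=\varphi(O;\hat\nu_B)$ and $\hat\theta(B)=\mathbb P_2\hat\varphi_B$.

### 3.2 Confounder Selection and Estimation

A direct comparison of $\hat\theta(B)$ over all small sets would lead to a factor $\sqrt{\log p}$ in the error bound. To remove it, we first construct a background set that makes the competing estimators share nearly all of their noise. Let
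$$
b=\lfloor\tfrac14\log_2n\rfloor,\qquad \delta=8k/b.
$$

*Step 1.* Start with $A=\emptyset$. While some $T$ with $|T|\le2k$ satisfies $\mathbb P_1|\hat\nu_{A\cup T}-\hat\nu_A|^2>\delta$, add the first such $T$ in a fixed ordering to $A$. Call the final set $\hat A$.

*Step 2.* Select the set that leaves the smallest estimated contribution (3):
$$
\hat S\in\arg\min_{|S|\le k}\ \max_{|T|\le k}\ \big|\hat\theta(\hat A\cup S\cup T)-\hat\theta(\hat A\cup S)\big|. \tag{4}
$$
The estimator is $\hat\theta_{\rm sel}=\hat\theta(\hat A\cup\hat S)$.

Step 1 is an energy-increment construction, as in the weak regularity lemma of Frieze and Kannan (1999). Step 2 is a change-in-estimate rule, arranged as a pairwise comparison in the manner of Goldenshluger and Lepski (2011). Both steps take polynomial time for fixed $k$.

### 3.3 Performing Inference Post-Selection

Let $\hat\sigma^2$ be the second-fold sample variance of $\hat\varphi_{\hat A}$, and define
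$$
\hat s^2=\delta+\max_{|T|\le2k}\mathbb P_2(\hat\varphi_{\hat A\cup T}-\hat\varphi_{\hat A})^2,
\qquad
\hat R=2\hat s\sqrt{3k\log p/N}.
$$
With $z$ the $1-a/2$ standard normal quantile, the proposed interval is
$$
\hat\theta_{\rm sel}\pm\big(z\hat\sigma/\sqrt N+3\hat R\big). \tag{5}
$$

### 3.4 Estimation in the Linear Model

Under Assumption 2, the search can be avoided. On each fold, compute
$$
\hat f\in\arg\min_f\ \tfrac12\mathbb P(D-X^\top f)^2+\lambda\|f\|_1,
$$
$$
(\tilde\theta,\hat g)\in\arg\min_{t,g}\ \tfrac12\mathbb P(Y-tD-X^\top g)^2+\lambda(|t|+\|g\|_1),
$$
where $\mathbb P$ is the empirical measure of that fold. For observation $i$, use the fits from the other fold and put $\hat V_i=D_i-X_i^\top\hat f$. Define
$$
\hat\theta_{\rm lin}=\frac{\sum_i\hat V_i(Y_i-X_i^\top\hat g)}{\sum_i\hat V_iD_i},
\qquad
\hat\tau^2=\frac{n\sum_i\hat V_i^2(Y_i-\hat\theta_{\rm lin}D_i-X_i^\top\hat g)^2}{(\sum_i\hat V_iD_i)^2}.
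$$
This is a cross-fitted version of the residual regression of Robinson (1988), as studied by Chernozhukov et al. (2018). What is new is its analysis. We show that its bias is governed by the product of the two residuals' projections on a separating set, although the residuals themselves may contain most of the signal.

## 4 Theoretical results

### 4.1 Selection in the Nonparametric Model

**Theorem 1.** *Suppose Assumption 1 holds, $\log p\le n^{1/5}$ and $1\le k\le b/4$. Let $Z_n=(\mathbb P_2-P)\hat\varphi_{\hat A}$. The following hold uniformly over distributions with confounding number at most $k$.*

(i) *$\sqrt N Z_n/\hat\sigma\to_d\mathcal N(0,1)$ and, with probability tending to one,*
$$
|\hat\theta_{\rm sel}-\theta-Z_n|\le3\hat R,\qquad
|\theta(\hat A\cup\hat S)-\theta|\le4\hat R,\qquad
\hat R\le Ck\sqrt{\frac{\log p}{n\log n}}.
$$

(ii) *The interval (5) has coverage at least $1-a-o(1)$.*

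(iii) *If $k$ is fixed and $p\le n^\kappa$ for a fixed $\kappa$, then $\hat\theta_{\rm sel}-\theta$ and the length of (5) are $O_p(n^{-1/2})$.*

Theorem 1 is proved in Appendix A.3. The rate in (iii) is that of a randomized experiment with no covariates, so it cannot be improved. The selected set has $O(\log n)$ elements. It need not be separating, but (i) bounds the bias that it leaves. If $k^2\log p=o(\log n)$, then $\hat R$ is negligible and the ordinary Wald interval is asymptotically exact.

### 4.2 Rates and Normality in the Linear Model

**Theorem 2.** *There is a constant $C_0=C_0(L)$ with the following property. Suppose Assumption 2 holds, $k\ge1$, $\lambda\ge C_0\sqrt{\log p/n}$ and $k\lambda^2\to0$. Then, uniformly over distributions with confounding number at most $k$:*

(i) *$\hat\theta_{\rm lin}-\theta=O_p(n^{-1/2}+k\lambda^2)$.*

(ii) *If also $n\lambda^2/\log p\to\infty$ and $\sqrt n\,k\lambda^2\to0$, then $\sqrt n(\hat\theta_{\rm lin}-\theta)/\hat\tau\to_d\mathcal N(0,1)$, and $\hat\tau=O_p(1)$.*

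The proof is in Appendix A.4. The choice $\lambda=C_0\sqrt{\log p/n}$ does not depend on $k$ and gives the rate $n^{-1/2}+k\log p/n$. A penalty satisfying (ii) exists whenever
$$
k=o(\sqrt n/\log p).
$$
This condition is implied by (1). It places no restriction on $\|\alpha\|_0$ or $\|\beta\|_0$.

### 4.3 Limits of the Results

**Theorem 3.** *Suppose Assumption 2 holds with $L\ge8$.*

(i) *Fix $\epsilon\in(0,1/2)$, and let $1\le k\le p^{1/2-\epsilon}$ and $k\log p\le n$. There is $c=c(\epsilon)>0$ such that, for large $n$, every estimator $\check\theta$ satisfies*
$$
\sup_P P\big\{|\check\theta-\theta|\ge c\,(n^{-1/2}+k\log p/n)\big\}\ge1/3,
$$
*where the supremum is over distributions with confounding number at most $k$.*

(ii) *Let $p/n^2\to\infty$. Consider the distributions for which $\theta(S)=\theta$ for some $S$ with $|S|\le1$. Over this class, every estimator satisfies $\sup_P P(|\check\theta-\theta|\ge1/10)\ge1/2-o(1)$.*

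Part (i) adapts the construction of Ren et al. (2015), and shows that the rate in Theorem 2 is minimax. Part (ii) explains why the definition of a separating set refers to supersets. In its proof, the small set satisfies the back-door criterion in a causal graph with no hidden variables. Even this does not permit uniformly consistent estimation.

## 5 Illustrative Examples

Let $X$ be a stationary Gaussian first-order autoregression with correlation $1/2$, with its coordinates presented in unknown order. Let $\alpha$ and $\beta$ have unit norm. Suppose $\alpha$ is supported on positions $1,\dots,j$ and $\beta$ on positions $j,\dots,p$, where $j=\lfloor p/2\rfloor$. Then $\{j\}$ is separating, and Theorem 2 applies with $k=1$.

Now let $p/n\to\infty$, and spread a fixed fraction of each vector's squared norm evenly over its support. Condition (1) fails. The fitted lassos have $o(n)$ nonzero coefficients, by the proof of Lemma 2, so both estimation errors stay bounded away from zero. The product-of-errors condition fails as well. The Wald interval of Theorem 2 is nevertheless valid when $\log p=o(\sqrt n)$.

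For a nonparametric example, let $X$ follow any binary Markov random field whose graph is split in two by $k$ vertices. The propensity score may be any function of these vertices and one side, subject to positivity. The outcome regressions may be any functions of these vertices and the other side. Each can have exponentially many free parameters. Theorem 1 applies without knowledge of the graph.

## 6 Discussion

We have shown that the difficulty of adjusting for many covariates is governed by the number of covariates linking treatment to outcome. This number never exceeds the sparsity of either regression and can be far smaller. The results require no lower bound on the strength of any association.

Several questions remain. The nonparametric rate is shown to be optimal only for fixed $k$ and polynomial $p$. We do not know whether the factor $k\sqrt{\log p/\log n}$ is needed beyond that range. The interval (5) may be conservative, and we make no claim of efficiency for either estimator. Theorem 2 uses Gaussianity to pass from zero correlation to independence. Extensions to other designs, and a study of finite-sample performance, are left for future work.

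## A Appendix: Proof of Theorems

### A.1 Useful Lemmas

**Lemma 1.** *Under Assumption 1, let $\ell=b\log(2p+1)+\log n$ and $\rho^2=2^b\ell/n$. With probability at least $1-8/n$, every $B$ with $|B|\le b$ satisfies*
$$
\|\hat\nu_B-\nu_B\|\le C\rho,\qquad
\big|\,\mathbb P_1|\hat\nu_B|^2-\|\nu_B\|^2\,\big|\le C(\rho+\rho^2).
$$

*Proof.* There are at most $(2p+1)^b$ strata $\{X_B=x\}$ with $|B|\le b$. For each one, let $q$ be its probability and let $w=E(H1\{X_B=x\})$. Let $\hat q$ and $\hat w$ be their first-fold estimates. By Bernstein's inequality and a union bound, with the stated probability all strata satisfy
$$
|\hat q-q|+|\hat w-w|\le C\big(\sqrt{q\ell/n}+\ell/n\big). \tag{6}
$$

If $q\ge C'\ell/n$ for a large constant $C'$, then $\hat q\ge q/2$ and $|\hat w/\hat q-w/q|^2\le C\ell/(nq)$. Otherwise the squared error is at most 3. In either case the stratum contributes at most $C\ell/n$ to $\|\hat\nu_B-\nu_B\|^2$. Summing over at most $2^b$ strata proves the first bound.

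The two quantities in the second bound are $\sum|\hat w|^2/\hat q$ and $\sum|w|^2/q$. The map $(q,w)\mapsto|w|^2/q$, set to zero at the origin, is Lipschitz on the convex cone $\{|w|\le\sqrt2q\}$. Sum (6) over the strata and use $\sum\sqrt q\le2^{b/2}$. ∎

For the linear model we use the following consequence of Lemmas 12 and 15 in the supplement to Loh and Wainwright (2012). Let $W$ be centered Gaussian of dimension at most $p+2$, with covariance eigenvalues in $[1/L,L]$. Let $\mathbb P$ be the empirical measure of $N$ copies, and suppose $\log p=o(n)$. For each $\gamma>0$ there is $C_\gamma$ such that, with probability tending to one,
$$
|(\mathbb P-P)(u^\top W)^2|\le\gamma|u|^2+C_\gamma\frac{\log p}{n}\|u\|_1^2
\quad\text{for all }u. \tag{7}
$$
Let $\mathcal E$ be this event for $\gamma=1/(4L)$, and put $m=\lfloor n/(4LC_\gamma\log p)\rfloor$. On $\mathcal E$,
$$
\tfrac12\|u^\top W\|^2\le\mathbb P(u^\top W)^2\le2\|u^\top W\|^2
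\quad\text{whenever }\|u\|_0\le m. \tag{8}
$$

The next lemma shows that the lasso respects separators even when it is inconsistent. Its proof compares the lasso with a reduced problem, in the spirit of the leave-one-out argument of Javanmard and Montanari (2018).

**Lemma 2.** *Write $W=(R,Z)$ with $R$ scalar. Let $C_0\sqrt{\log p/n}\le\lambda\le1$, with $C_0$ sufficiently large. Let $\hat f$ minimize $\frac12\mathbb P(R-Z^\top f)^2+\lambda\|f\|_1$, and put $\hat r=R-Z^\top\hat f$. Suppose $S,K,F$ partition the coordinates of $Z$, with*
$$
(R,Z_K)\perp Z_F\mid Z_S,\qquad s=|S|\le\lambda^{-2}.
$$
*Let $\Pi_S$ be the $L_2(P)$ projection on the linear span of $Z_S$. Then on $\mathcal E$, outside an event of probability at most $p^{-3}$,*
$$
\|\Pi_S\hat r\|+|\hat f_F|\le C\sqrt s\,\lambda,\qquad\|\hat f_F\|_1\le Cs\lambda. \tag{9}
$$
*Moreover, with probability tending to one, $|\hat f|\le C$, $\mathbb P\hat r^2\ge1/(2L)$ and $\max_j|\langle Z_j,\hat r\rangle|\le C\lambda$.*

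*Proof.* Choose $C_0$ so that $4L^2/\lambda^2\le m/4$. Then also $s\le m/4$.

Put $\bar R=R-\Pi_SR$ and $\bar Z=Z-\Pi_SZ$. Let $f^\circ_K$ be a lasso fit of $\bar R$ on $\bar Z_K$, with the same sample and penalty. Its residual is $r^\circ=\bar R-\bar Z_K^\top f^\circ_K$. Set $f^\circ_F=0$, and choose $f^\circ_S$ so that $r^\circ=R-Z^\top f^\circ$. Note that $\Pi_Sr^\circ=0$.

*Both fits have small support.* Work on $\mathcal E$. Comparison with $f=0$ gives $\mathbb P\hat r^2\le\mathbb PR^2\le2L$. Suppose $\hat f$ has at least $m'=\lfloor m/4\rfloor+1$ nonzero entries. Let $u$ contain the signs of exactly $m'$ of them and be zero elsewhere. The optimality conditions, the Cauchy–Schwarz inequality and (8) give
$$
m'\lambda=\mathbb P\{(u^\top Z)\hat r\}\le\sqrt{2Lm'}\sqrt{2L}.
$$
Thus $m'\le4L^2/\lambda^2\le m/4$, a contradiction.

The same argument applies to $f^\circ_K$. Indeed, $\bar R$ and $u^\top\bar Z$ each involve at most $m'+s\le m$ coordinates of $W$, and removing a projection does not increase variance. Hence $\Delta=\hat f-f^\circ$ has at most $3m/4$ nonzero entries. Applying (8) to $\hat r$ also gives $\mathbb P\hat r^2\ge1/(2L)$ and $|\hat f|\le C$.

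*The reduced residual is nearly orthogonal to the other variables.* Let $\zeta_1,\dots,\zeta_s$ be an orthonormal basis for the span of $Z_S$. By Gaussianity and the conditional independence assumption, $(\zeta,\bar Z_F)$ is independent of $(\bar R,\bar Z_K)$.

Condition on the sample values of $(\bar R,\bar Z_K)$. Each $\mathbb P(r^\circ\zeta_l)$, and each $\mathbb P(r^\circ\bar Z_j)$ with $j\in F$, is then centered Gaussian with variance at most $L\,\mathbb P\bar R^2/N$. The event $\{\mathbb P\bar R^2\le2L\}$ contains $\mathcal E$ and is determined by the conditioning variables. For large $C_0$, all of these averages are therefore at most $\lambda/2$ in absolute value on $\mathcal E$, outside an event of probability $p^{-3}$.

*Comparison of the fits.* The optimality of $\hat f$ gives
$$
\tfrac12\mathbb P(Z^\top\Delta)^2\le\mathbb P(r^\circ Z^\top\Delta)+\lambda(\|f^\circ\|_1-\|\hat f\|_1). \tag{10}
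$$
Decompose $Z^\top\Delta=\Pi_S(Z^\top\Delta)+\bar Z_K^\top\Delta_K+\bar Z_F^\top\hat f_F$. The three corresponding parts of $\mathbb P(r^\circ Z^\top\Delta)$ are at most
$$
\tfrac\lambda2\sqrt{sL}\,|\Delta|,\qquad
\lambda(\|\hat f_K\|_1-\|f_K^\circ\|_1),\qquad
\tfrac\lambda2\|\hat f_F\|_1.
$$
The middle bound holds because $\mathbb P(r^\circ\bar Z_K)/\lambda$ is a subgradient of the $\ell_1$ norm at $f^\circ_K$. It cancels the penalty difference on $K$ in (10). The penalty difference is at most $\lambda\sqrt s|\Delta|$ on $S$, and equals $-\lambda\|\hat f_F\|_1$ on $F$. Using (8), we obtain
$$
\frac{|\Delta|^2}{4L}+\frac\lambda2\|\hat f_F\|_1\le C\lambda\sqrt s\,|\Delta|.
$$
Hence $|\Delta|\le C\sqrt s\lambda$ and $\|\hat f_F\|_1\le Cs\lambda$. Since $\hat f_F=\Delta_F$ and $\Pi_S\hat r=-\Pi_S(Z^\top\Delta)$, this proves (9).

Finally, the choice $S=\{j\}$, $F=\emptyset$ satisfies the hypothesis for every $j$. Applying (9) to each choice and taking a union bound gives $\max_j|\langle Z_j,\hat r\rangle|\le C\lambda$. ∎

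### A.2 Proof of Proposition 1

(i) Let $A\supseteq S$. Given $X_A$, the vectors $X_{I\setminus A}$ and $X_{J\setminus A}$ are independent. The full propensity score $e$ and each full outcome regression $m_d$ are therefore independent given $X_A$. Thus
$$
m_{1A}=E(em_1\mid X_A)/E(e\mid X_A)=E(m_1\mid X_A),
$$
and likewise for $m_{0A}$. Taking expectations gives $\theta(A)=\theta$.

(ii) Put $U=Y-\theta D$. Then $\theta(A)=\theta$ if and only if $\operatorname{Cov}(D,U\mid X_A)=0$. As in part (i), (b) implies (a).

Assume (a). Consider the conditional covariance matrix of $(D,U,X_{S^c})$ given $X_S$, and join two variables when their entry is nonzero. Suppose $D$ and $U$ are connected, and take a shortest path between them. The submatrix along this path is tridiagonal with nonzero off-diagonal entries. Up to sign, the corner entry of its inverse is the product of those entries divided by the determinant, so it is nonzero. Hence $D$ and $U$ are correlated given $X_S$ and the interior of the path, contradicting (a).

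Thus $D$ and $U$ lie in different components. Taking $I$ to be the covariates in the component of $D$ proves (b). A related connectivity criterion appears in Soh and Tatikonda (2014).

Finally, (b) holds if and only if the precision matrix of $(D,U,X)$ vanishes between $\{D\}\cup I$ and $\{U\}\cup J$. By (2), its $(D,U)$ entry is zero. Its $(D,X)$ and $(U,X)$ blocks are nonzero multiples of $\alpha$ and $\beta$, and its $X$ block is
$$
\Omega+\alpha\alpha^\top/\operatorname{Var}(v)+\beta\beta^\top/\operatorname{Var}(\varepsilon).
$$
The condition is therefore $\alpha_J=0$, $\beta_I=0$ and $\Omega_{IJ}=0$, which implies (c). Conversely, under (c) this condition holds when $I$ consists of the vertices reachable from $\operatorname{supp}(\alpha)\setminus S$ in the graph of $\Omega$ without entering $S$. ∎

### A.3 Proof of Theorem 1

Work on the event of Lemma 1. The assumptions give $\rho^2\le Cn^{-11/20}\log n$ and $\delta\ge8/b$, so $\rho=o(\delta)$.

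*The background set.* The functions $\hat\nu_A$ are conditional expectations of $H$ under $\mathbb P_1$. Hence
$$
\mathbb P_1|\hat\nu_{A\cup T}-\hat\nu_A|^2=\mathbb P_1|\hat\nu_{A\cup T}|^2-\mathbb P_1|\hat\nu_A|^2.
$$
Since $|H|^2\le2$, Step 1 makes at most $2/\delta$ additions. Thus $|\hat A|\le4k/\delta=b/2$, and $|\hat A\cup T|\le b$ whenever $|T|\le2k$.

The same identity holds for $\nu_A$ under $P$. The stopping rule and Lemma 1 give $\|\nu_{\hat A\cup T}-\nu_{\hat A}\|^2\le\delta+C\rho$. Put $h_T=\hat\varphi_{\hat A\cup T}-\hat\varphi_{\hat A}$. By Lemma 1 and the Lipschitz property of $\varphi$,
$$
\max_{|T|\le2k}\|h_T\|^2\le C\delta.
$$

*A common expansion.* Let $\nu$ be any function of $X_B$ with values in $[0,1]^3$, and let $(e,m_0,m_1)$ be derived from it as in Section 3.1. Conditioning on $X_B$ gives
$$
P\varphi(\cdot\,;\nu)-\theta(B)
=E\left[(e-e_B)\left\{\frac{m_1-m_{1B}}{e}+\frac{m_0-m_{0B}}{1-e}\right\}\right]. \tag{11}
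$$
Taking $\nu=\nu_A$ gives (3). Taking $\nu=\hat\nu_B$ gives $|P\hat\varphi_B-\theta(B)|\le C\rho^2$ for $|B|\le b$.

Condition on the first fold and put $x=3k\log p$. There are at most $(p+1)^{2k}$ sets $T$ with $|T|\le 2k$, and $(p+1)^{2k}e^{-x}\to0$. By the inequalities of Bernstein and Hoeffding, with probability tending to one, all of them satisfy
$$
|(\mathbb P_2-P)h_T|\le\|h_T\|\sqrt{2x/N}+Cx/N,
\qquad
|(\mathbb P_2-P)h_T^2|\le C\sqrt{x/N}\le\delta.
$$
The second inequality gives $\max_T\|h_T\|^2\le\hat s^2\le C\delta$, which proves the bound on $\hat R$.

Also, $\hat s^2\ge\delta$ and $x/N+\rho^2=o(\sqrt{\delta x/N})$. For large $n$, we therefore have
$$
\big|\hat\theta(\hat A\cup T)-\theta(\hat A\cup T)-Z_n\big|\le\hat R
\qquad\text{for all }|T|\le2k. \tag{12}
$$

*Selection.* Let $S^*$ be a separating set with $|S^*|\le k$. Then $\theta(\hat A\cup S^*\cup T)=\theta$ for every $T$. By (12), the criterion in (4) is at most $2\hat R$ at $S^*$, and hence also at $\hat S$. Taking $T=S^*$ in the criterion at $\hat S$ gives
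$$
|\hat\theta_{\rm sel}-\hat\theta(\hat A\cup\hat S\cup S^*)|\le2\hat R.
$$
By (12), the second estimator is within $\hat R$ of $\theta+Z_n$. This proves $|\hat\theta_{\rm sel}-\theta-Z_n|\le3\hat R$. Applying (12) with $T=\hat S$ then gives $|\theta(\hat A\cup\hat S)-\theta|\le4\hat R$.

*The leading term.* Given the first fold, $Z_n$ is a centered mean of bounded independent variables. The coefficient of $Y$ in $\varphi$ is at least one in absolute value, so
$$
\operatorname{Var}(\hat\varphi_{\hat A})\ge E\{\operatorname{Var}(Y\mid D,X)\}\ge\eta.
$$
The Berry–Esseen theorem and Chebyshev's inequality give $\sqrt NZ_n/\hat\sigma\to_d\mathcal N(0,1)$, uniformly. This completes (i). Parts (ii) and (iii) follow, since $\hat\sigma\le C$. ∎

### A.4 Proof of Theorem 2

Take $S,I,J$ as in Proposition 1(ii)(b), with $|S|\le k$. Consider the fits from one fold, and define
$$
\hat V=D-X^\top\hat f,\qquad
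\tilde r=Y-\tilde\theta D-X^\top\hat g,\qquad
\hat U=Y-\theta D-X^\top\hat g=\tilde r+(\tilde\theta-\theta)D.
$$
Let $\Pi$ and $\Pi^+$ be the projections on the spans of $X_S$ and $(D,X_S)$.

Apply Lemma 2 to the treatment regression, with separator $S$ and $F=J$. Apply it to the outcome regression, with separator $S\cup\{D\}$ and $F=I$. The latter is permitted because $(Y,X_J)\perp X_I\mid(D,X_S)$. With probability tending to one,
$$
\|\Pi\hat V\|+\|\Pi^+\tilde r\|+|\hat f_J|+|\hat g_I|\le C\sqrt k\lambda,
\qquad
\|\hat f_J\|_1+\|\hat g_I\|_1\le Ck\lambda, \tag{13}
$$
$$
\max_j|\langle X_j,\hat V\rangle|+\max_j|\langle X_j,\tilde r\rangle|\le C\lambda. \tag{14}
$$

*The bias.* Put $G_1=X_J^\top\hat f_J$ and $G_2=X_I^\top\hat g_I$. Both have norm at most $C\sqrt k\lambda$. The variable $\hat V+G_1$ is a linear function of $(D,X_S,X_I)$. The variable $\hat U+G_2$ is a linear function of $(Y-\theta D,X_S,X_J)$.

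By conditional independence, $\bar D=D-\Pi D$ is orthogonal to $\hat U+G_2$. Thus
$$
(\tilde\theta-\theta)\|\bar D\|^2=-\langle\bar D,\Pi^+\tilde r+G_2\rangle.
$$
Since $\|\bar D\|^2\ge1/L$, we obtain $|\tilde\theta-\theta|\le C\sqrt k\lambda$.

Conditional independence also shows that the inner product of $\hat V+G_1$ and $\hat U+G_2$ equals that of their projections on $X_S$. Expanding it gives
$$
\langle\hat V,\hat U\rangle
=\langle\Pi(\hat V+G_1),\Pi(\hat U+G_2)\rangle
-\langle G_1,G_2\rangle-(\tilde\theta-\theta)\langle G_1,D\rangle
-\langle\hat V,G_2\rangle-\langle G_1,\tilde r\rangle.
$$
Each of the first three terms is bounded by a product of two quantities of order $\sqrt k\lambda$. Each of the last two is bounded by an $\ell_1$ norm from (13) times a maximum from (14). Therefore
$$
|\langle\hat V,\hat U\rangle|\le Ck\lambda^2. \tag{15}
$$

*The denominator.* On the training fold, the optimality conditions give $\mathbb P(\hat VD)=\mathbb P\hat V^2+\lambda\|\hat f\|_1$. By Bernstein's inequality, the sampling errors of $\mathbb PD^2$ and of every $\mathbb P(DX_j)$ are at most $\lambda$ with probability tending to one. Hence
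$$
\langle\hat V,D\rangle\ge\mathbb P\hat V^2-\lambda\ge1/(2L)-\lambda. \tag{16}
$$

*Part (i).* We have
$$
\hat\theta_{\rm lin}-\theta=\frac{n^{-1}\sum_i\hat V_i\hat U_i}{n^{-1}\sum_i\hat V_iD_i}.
$$
The fitted coefficients have bounded Euclidean norm by Lemma 2. Conditional on the training fold, each evaluation-fold average is thus within $O_p(n^{-1/2})$ of its mean. The claim follows from (15) and (16).

*Part (ii).* Let $f_\lambda$ minimize the population version of the treatment lasso objective. Comparison with $f=0$ shows that $\hat f$ and $f_\lambda$ have $\ell_1$ norm at most $L/\lambda$, and that $|f_\lambda|\le C$.

By (7), the empirical and population objectives differ at these two points by at most $C\{\gamma+C_\gamma\log p/(n\lambda^2)\}$. Here $\gamma$ is arbitrary, and the population objective is $(1/L)$-strongly convex. Hence $|\hat f-f_\lambda|=o_p(1)$. The same argument gives $|\hat g-g_\lambda|=o_p(1)$, where $g_\lambda$ is the coefficient of $X$ in the population outcome lasso.

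Put $V=D-X^\top f_\lambda$ and $U_\lambda=Y-\theta D-X^\top g_\lambda$. Gaussian moment equivalence gives $\|\hat V\hat U-VU_\lambda\|=o_p(1)$. By Chebyshev's inequality on each evaluation fold, together with (15),
$$
n^{-1/2}\sum_i\hat V_i\hat U_i=n^{-1/2}\sum_i\{V_iU_{\lambda i}-E(VU_\lambda)\}+o_p(1),
$$
and $E(VU_\lambda)\to0$.

The summands have bounded moments of every order, and their variance is at least $\|V\|^2\|U_\lambda\|^2\ge L^{-2}$. Lyapunov's theorem therefore applies. Conditional laws of large numbers and part (i) give
$$
n^{-1}\sum_i\hat V_iD_i=\langle V,D\rangle+o_p(1),\qquad
\hat\tau^2=\operatorname{Var}(VU_\lambda)/\langle V,D\rangle^2+o_p(1).
$$
By (16), $\langle V,D\rangle$ is bounded away from zero. Slutsky's theorem completes the proof. ∎

### A.5 Proof of Theorem 3

Let $P_M$ be the joint Gaussian law of two standard Gaussian vectors with cross-covariance $M$, where $\|M\|_{\rm op}<1$. Gaussian integration gives $\int dP_M\,dP_{M'}/dP_0=\det(I-MM'^\top)^{-1}$. Thus, for a random $M$ with independent copy $M'$,
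$$
1+\chi^2\big(EP_M^{\otimes n},P_0^{\otimes n}\big)=E\det(I-MM'^\top)^{-n}. \tag{17}
$$
We use Le Cam's two-point bound. If $\theta$ differs by $d$ between $P_0$ and every $P_M$, then any estimator errs by at least $d/2$ with worst-case probability at least $\frac12(1-\frac12\sqrt{\chi^2})$.

(i) Under $P_0$, let all variables be independent standard normal, so that $\theta=0$. First give $(D,Y)$ correlation $1/(2\sqrt n)$, leaving $X$ independent. The confounding number is zero, $\theta=1/(2\sqrt n)$, and (17) gives $\chi^2\le1/3$. This yields the term $n^{-1/2}$.

Next let $u$ equal $t$ on a uniformly chosen set of $k$ coordinates and zero elsewhere, where $t^2=\epsilon\log p/(4n)$. Set $\operatorname{Cov}(X,D)=\operatorname{Cov}(X,Y)=u$, and leave the other entries as under $P_0$. Since $|u|^2\le1/8$, the eigenvalues lie in $[1/2,3/2]$.

Here $\alpha=u$, so the confounding number is at most $k$. Also $\theta=-|u|^2/(1-|u|^2)$, which has magnitude at least $kt^2$. Let $Q$ be the size of the overlap of two independent supports. Then (17) equals
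$$
E(1-2t^2Q)^{-n}\le Ep^{\epsilon Q}\le(1+kp^{\epsilon-1})^k\le\exp(p^{-\epsilon})\to1.
$$
The second inequality bounds the hypergeometric moment generating function by the binomial one (Hoeffding, 1963, Theorem 4). This yields the term $k\log p/n$. Taking the larger of the two bounds proves (i).

(ii) Let $q=\lfloor(p-1)/2\rfloor$. Let $X_I$ and $X_J$ be independent standard normal vectors of length $q$, and let $u$ and $w$ be independent and uniform on $\{\pm q^{-1/2}\}^q$. With independent standard normal errors, define
$$
D=u^\top X_I+\varepsilon_1,\qquad
X_0=u^\top X_I+w^\top X_J+\varepsilon_2,\qquad
Y=w^\top X_J+\varepsilon_3.
$$
The covariates are $X_0$, $X_I$ and $X_J$, with one independent coordinate added if needed. For every $(u,w)$, we have $\theta=\theta(\emptyset)=0$.

The covariance matrix of $(D,X_0,Y)$ is $\Gamma=I_3+a_1a_1^\top+a_2a_2^\top$, where $a_1=(1,1,0)^\top$ and $a_2=(0,1,1)^\top$. Its eigenvalues are $1$, $2$ and $4$.

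Under $P_0$, give $(D,X_0,Y)$ the same law but make it independent of $(X_I,X_J)$. This law arises from a graph in which $X_0$ is the only confounder, and
$$
\theta=\theta(\{0\})=\frac{-1/3}{2-1/3}=-\frac15.
$$

After standardizing $(D,X_0,Y)$, the cross-covariance in the first family is $M=\Gamma^{-1/2}(a_1u^\top,\ a_2w^\top)$. It satisfies $MM^\top=I_3-\Gamma^{-1}$, so $\|M\|_{\rm op}^2=3/4$. All covariance eigenvalues therefore lie in $[1/8,8]$.

The matrix $MM'^\top$ is symmetric, has rank at most two, and has norm at most $3\xi/4$, where $\xi=\max(|u^\top u'|,|w^\top w'|)\le1$. Hence (17) is at most
$$
E(1-3\xi/4)^{-2n}\le Ee^{3n\xi}.
$$
Both inner products in $\xi$ are means of $q$ independent random signs. Since $q/n^2\to\infty$, we have $n\xi\to0$ in probability, and $Ee^{6n\xi}\le4e^{18n^2/q}$ is bounded. Uniform integrability gives $Ee^{3n\xi}\to1$. Thus $\chi^2\to0$, and Le Cam's bound with $d=1/5$ proves (ii). ∎
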